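\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{A note on the optimal density theorem for distal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Simon \cite[Theorem 2.2]{Note} gave a short model-theoretic proof of the following theorem of Chernikov and Starchenko \cite{CS}. Let $R(x_1,\ldots,x_k;y)$ be a formula in a distal theory. For every $\alpha>0$ there is $\delta>0$ such that an instance $R_b$ of measure at least $\alpha$, for a generically stable product measure, contains a box $A_1\times\cdots\times A_k$ whose sides all have measure greater than $\delta$. The sides are defined by formulas depending on $R$ and $\alpha$. Simon's proof is by compactness and gives no value for $\delta$.

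The best bounds in the literature concern semialgebraic relations with $x_i\in\mathbb R^d$. After work of Fox, Pach and Suk \cite{FPS}, Rubin \cite{Rubin} and Tidor and Yu \cite{TY} found boxes with $k-1$ sides of order $\alpha^d$ and one of order $\alpha$. For $k=2$, the Zarankiewicz bound \cite[Theorem 1.6]{TY} gives $\delta$ of order $\alpha^{(d+1)/2}$. In general distal theories, the bounds of \cite{CS,CGS,Tong} involve exponents attached to auxiliary cell decompositions or partitions. For o-minimal groups and $d\geq2$, the cell decompositions of \cite{And} have exponent $2d-2$.

We show that in any distal theory, if each $x_i$ has dp-rank at most $d$, one can take
\[
\delta=\alpha^{(d+1)/2+o(1)},
\]
whatever the arity $k$, with formulas depending on $R$ alone. In fact we prove more: every instance $R_b$ is covered, up to measure $\alpha$, by $\alpha^{1-k(d+1)/2-o(1)}$ such boxes. Both exponents are optimal for all $d\geq 1$ and $k\geq2$. Theorem \ref{th_main} also gives the whole range of trade-offs between the sizes of the sides. By \cite{KOU}, one can take $d=\max|x_i|$ in any dp-minimal distal theory, for example in (weakly) o-minimal theories, Presburger arithmetic and the $p$-adics.

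The proof cuts each factor twice at scale $\alpha^{1/2}$. The second cut depends on the first cuts of the other factors, and the main point is that overlaying the two is no more expensive than making one (Proposition \ref{prop_overlay}). This count was suggested by the sensitive cuttings of de Berg and Schwarzkopf \cite{dBS}. We also use the classical chaining of nets, as in \cite{Mat}, and do the bookkeeping with Hrushovski's coarse dimension \cite{Hr}.

\section{Cells and coarse dimension}

Throughout, $T$ is a distal $L$-theory and each variable ranges over a $\emptyset$-definable set. A variable has \emph{dp-rank at most $d$} if, given a point $v$ of that set and $d+1$ mutually indiscernible sequences, one of the sequences is indiscernible over $v$. See \cite{NIPBook} for background.

A \emph{definable family} consists of the instances of one $L$-formula, and we identify its members with their parameters. By the usual coding, finite unions of definable families are definable families. A set \emph{crosses} $D$ if it meets $D$ without containing it. If $S$ is part of a definable family, then $\tp(v/S)$ denotes the set of members of $S$ containing $v$.

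\begin{fact}[{\cite[Theorem 21]{ExtDef}, \cite[Claim 3.5]{CS}}]\label{fact_cells}
For every definable family $\cF$ there are integers $p,K\geq1$ and a definable family of \emph{cells}, each defined from a $p$-tuple of members of $\cF$ by one of finitely many formulas, such that for every nonempty finite multiset $B$ in $\cF$:
\begin{enumerate}
\item every point lies in a cell defined from $B$ and crossed by no member of $B$;
\item for $r\geq2$, the space is covered by at most $r^K$ cells, each crossed by at most $|B|/r$ members of $B$.
\end{enumerate}
\end{fact}

Since $T$ is NIP, we also have the Sauer--Shelah lemma, the $\epsilon$-net theorem \cite{HW} and the VC-theorem (see \cite[Section 2]{CS}), in the following forms.

\begin{fact}\label{fact_vc}
Let $\cF$ be a definable family.
\begin{enumerate}
\item For some $K_0$, there are $O(|S|^{K_0})$ types over any nonempty finite $S\subseteq\cF$.
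\item For every finite multiset $B$ in $\cF$ and $r\geq2$, there is $S\subseteq B$ of size $O(r\log r)$ such that two points with the same type over $S$ are separated by at most $|B|/r$ members of $B$.
\item Any generically stable measure agrees on $\cF$, up to an error $\xi$, with the average over a multiset whose size is bounded by a fixed polynomial in $1/\xi$ and the VC-dimension of $\cF$.
\end{enumerate}
\end{fact}

Only finitely many formulas will be used, so we may assume that $L$ is countable. Take models $M_n$ of $T$ and integers $N_n\to\infty$. Let $V_n$ be the structure of hereditarily finite sets over $M_n$, equipped with the $L$-structure of $M_n$, a well-ordering and finitely many constants, one of which is $N_n$. Let $V,M,N$ be the corresponding non-principal ultraproducts. The structure $V$ is $\aleph_1$-saturated.

Until Theorem \ref{th_main}, the symbols $\dcl$ and $\equiv$ refer to $V$, whereas definable families are always families in the $L$-structure $M$. Bases $C$ are finite tuples from $V$. To handle multisets, points may carry integer labels, which $L$-formulas ignore. Fact \ref{fact_cells} and Fact \ref{fact_vc}(1),(2) transfer to the pseudofinite sets of $V$. Thanks to the well-ordering, the objects they provide can be chosen definably from the data. Exponents of $N$ are tacitly rounded to nearby rationals. Put
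\[
\dim X=\st\frac{\log|X|}{\log N},\qquad \dim(v/C)=\inf\{\dim X: v\in X\in\dcl(C)\}.
\]
We only consider sets and elements of finite dimension.

\begin{fact}[{\cite[Section 2]{Hr}, \cite[Section 2.1]{BB}}]\label{fact_dim}
We have $\dim(vw/C)=\dim(v/Cw)+\dim(w/C)$. Every nonempty set $X\in\dcl(C)$ contains some $v$ with $\dim(v/C)=\dim X$. For all $v,C,C'$ there is $v'\equiv_Cv$ which is \emph{independent from $C'$ over $C$}, meaning that $\dim(v'/CC')=\dim(v/C)$.
\end{fact}

Following the analogy with entropy, we write
\[
I(v;w/C)=\dim(v/C)-\dim(v/Cw),\qquad \tau(z/C)=\sum_i\dim(z_i/C)-\dim(z/C),
\]
where $z=(z_1,\ldots,z_k)$. By additivity, both are nonnegative and $I$ is symmetric. Moreover, $\tau(z/C)$ does not increase if each $z_i$ is replaced by an element of $\dcl(Cz_i)$.

\section{Chains and dp-rank}

In this section $x$ is a fixed point of $M$, in a variable of dp-rank at most $d$.

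\begin{defi}
An \emph{$\cF$-chain} for $x$ over $C$ is a finite sequence of \emph{steps} $w_n=\tp(x/S_n)$, each given with a real \emph{length} $\lambda_n>0$, such that $S_n\subseteq\cF$, $S_n\in\dcl(Cw_1\ldots w_{n-1})$ and $\dim S_n\leq\lambda_n$. The $n$-th step \emph{ends at time} $\lambda_1+\cdots+\lambda_n$. The \emph{length} of the chain is $\sum\lambda_n$ and its \emph{mesh} is $\max\lambda_n$.

A list of chains is \emph{$\gamma$-separated} if each step of a later chain is at most $\gamma$ times as long as each step of an earlier one.
\end{defi}

A chain over $C$ lies in $\dcl(Cx)$ and is also a chain over any larger base.

\begin{lemma}\label{lem_chain}
For every formula $\phi(x;y)$ there are definable families $\cF^\phi$ in $x$-space and $\cD^\phi$ in $y$-space with the following property. Let $y\in Y\in\dcl(C)$ and $\sigma,\eta>0$. Then there are an $\cF^\phi$-chain $U$ for $x$ over $C$, of length at most $\sigma+\eta$ and mesh at most $\eta$, and $D\in\cD^\phi$ with $y\in D$ and $\dim(D/CU)\leq\eta$, such that either
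\begin{enumerate}
\item[(i)] $\dim(D\cap Y)\leq\dim Y-\sigma+\eta$, or
\item[(ii)] $\phi(x;\cdot)$ is constant on $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Fact \ref{fact_cells} to the sets $\phi(v;\cdot)$, obtaining cells in $y$-space and a constant $K$. For a cell $D$, let $D^\#$ be the set of $v$ such that $\phi(v;\cdot)$ crosses $D$. These sets form $\cF^\phi$. Let $\cD^\phi$ consist of the cells, together with the cells given by Fact \ref{fact_cells} for the family of cells. Fix small $\zeta,\nu>0$. We describe one step.

Choose $X\in\dcl(C)$ containing $x$ with $\dim X<\dim(x/C)+\zeta$. Cover $y$-space by a set $Z\in\dcl(C)$ of at most $N^{2K\zeta}$ cells, each crossed by $\phi(v;\cdot)$ for at most $N^{-2\zeta}|X|$ points $v\in X$. Let $D(y')$ be the first cell of $Z$ containing $y'$. If $x\notin D(y)^\#$, we stop, and $D(y)$ satisfies (ii).

Otherwise, put $E_v=\{y'\in Y:v\in D(y')^\#\}$, so that $y\in E_x$. At most $N^{-\zeta}|X|$ points $v\in X$ have $|E_v|>N^{-\zeta}|Y|$. By the choice of $X$, the point $x$ is not one of them.

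Let $\lambda_n=(1+n\nu)\zeta$, for $n$ up to the first $n_0$ with $\lambda_{n_0}\geq2K\zeta$. By Fact \ref{fact_vc}(2), there are $S_0\subseteq\cdots\subseteq S_{n_0}=\{D^\#:D\in Z\}$ in $\dcl(C)$ with $\dim S_n\leq\lambda_n$ and
\[
\tp(v/S_n)=\tp(v'/S_n)\ \Longrightarrow\ |E_v\triangle E_{v'}|\leq N^{-\lambda_n}|Y|.
\]
Let $v_n$ be the first point of $X$ with the same type as $x$ over $S_n$. Since $E_{v_{n_0}}=E_x$, there is a least $n$ with $y\in E_{v_n}$. Put $Y'=E_{v_0}$ if $n=0$, and $Y'=E_{v_n}\setminus E_{v_{n-1}}$ otherwise. Our step is $w=\tp(x/S_n)$, with length $\lambda_n\in[\zeta,(2K+1)\zeta]$. We have
\[
y\in Y'\in\dcl(Cw),\qquad \dim Y'\leq\dim Y-(1-\nu)\lambda_n,
\]
and $Y'$ is the trace on $Y$ of a boolean combination of cells of $Z$.

Repeat with $Cw$ and $Y'$, until we stop or the total length reaches $\sigma$. In the second case, apply Fact \ref{fact_cells}(1) to $y$ and the union of all the sets $Z$ used. This gives $D\ni y$ with $\dim(D/CU)=O(\zeta)$, such that $D\cap Y$ is contained in the last $Y'$. For $\zeta,\nu$ small enough, (i) holds.
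\end{proof}

Our next aim is to bound the dimension of several chains taken together. Fix a definable family $\cF_d$. For $j=d,\ldots,1$, let $\phi_j$ be the formula of $\cF_j$ and put $\cF_{j-1}=\cF_j\cup\cF^{\phi_j}$. Let $\cG$ consist of the cells for $\cF_0$ and of the sets $\{v:D\subseteq\phi_j(v;\cdot)\}$ and $\{v:D\subseteq\neg\phi_j(v;\cdot)\}$ with $D\in\cD^{\phi_j}$. Let $K_0\geq 1$ be as in Fact \ref{fact_vc}(1) for $\cF_0\cup\cG$. A step of length $\lambda$ in an $\cF_0$-chain then has dimension at most $K_0\lambda$ over the base and the previous steps.

Say that $B\subseteq\cF_0$ \emph{protects} $v$ from $c\in\cF_0$ if some cell defined from $B$ contains $v$ and is not crossed by $c$. An array $(c_{i,l}:i\leq j,\ l\leq u)$ in $\cF_0$ is a \emph{$j$-grid on $X$} if every $(l_1,\ldots,l_j)$ has a \emph{witness} in $X$, that is, a point which for no $i$ is protected from $c_{i,l_i}$ by $\{c_{i,l}:l\neq l_i\}$. The empty array is a $0$-grid on every nonempty set.

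\begin{lemma}\label{lem_grid}
If $u$ is large enough, there is no $(d+1)$-grid on the whole space.
\end{lemma}
\begin{proof}
Shortening the rows of a grid gives a grid. So if the lemma fails, Ramsey's theorem and compactness give mutually indiscernible sequences $(c_{i,l}:l\in\mathbb Q)$, $i\leq d+1$, and a point $v$ which for no $i$ is protected from $c_{i,0}$ by the other terms of row $i$. One row is indiscernible over $v$. Apply Fact \ref{fact_cells}(1) to $p+1$ of its terms. The resulting cell uses at most $p$ of them, and these protect $v$ from a remaining one. By indiscernibility over $v$, we may move that one to position $0$, a contradiction.
\end{proof}

Fix such a $u$ and put $K_1=pdu+1$.

\begin{defi}
For tuples $C,H$ and $\rho\in(0,\infty]$, write $\rk_\rho(C,H)\leq j$ if for every $\Omega\subseteq\cF_0$ with $\Omega\in\dcl(C)$ and $\dim\Omega<\rho$, there is $X\in\dcl(CH)$ containing $x$ on which there is no $(j+1)$-grid with entries in $\Omega$.

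Say that $c\in\cF_0$ is \emph{$\kappa$-essential} over $B$ if it crosses every $g\in\cG$ with $x\in g$ and $\dim(g/B)<\kappa$.
\end{defi}

We always have $\rk_\infty(C,H)\leq d$ and never $\rk_\rho(C,H)\leq-1$. Also
\begin{equation}\label{eq_stable}
\rk_\rho(C,H)\leq j\ \text{ and }\ \dim(e/C)<\rho/2\quad\Longrightarrow\quad\rk_{\rho/2}(Ce,H)\leq j.
\end{equation}
Indeed, by letting $e$ vary, we see that a set in $\dcl(Ce)$ of dimension less than $\rho/2$ is contained in a set in $\dcl(C)$ of dimension less than $\rho$.

\begin{lemma}\label{lem_ess}
Let $S\subseteq\cF_0$, $S\in\dcl(C)$ and $\kappa>0$.
\begin{enumerate}
\item If no $c\in S$ is $\kappa$-essential over $CH$, then $\dim(\tp(x/S)/CH)\leq K_0\kappa$.
\item Assume that $\rk_\rho(C,H)\leq j\leq d$, $\dim S<\rho$ and $\kappa\leq\rho$. If $c\in S$ is $\kappa$-essential over $CH$, then $\rk_{\kappa/K_1}(C,Hc)\leq j-1$.
\end{enumerate}
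\end{lemma}
\begin{proof}
(1) By saturation, there is a single $Z\subseteq\cG$ in $\dcl(CH)$, with $\dim Z<\kappa$, such that each $c\in S$ fails to cross some member of $Z$ containing $x$. Then $\tp(x/Z)$ determines $\tp(x/S)$ over $CH$.

(2) Let $\Omega\in\dcl(C)$ have dimension less than $\kappa/K_1$, and take $X$ as in the definition of rank for $\Omega\cup S$. Fix a $j\times u$ array $\bar c$ in $\Omega$. For $B\subseteq S$, let $F(B)$ be the set of $c'\in S$ such that every $(l_1,\ldots,l_j)$ has a witness for $\bar c$ in $X$ which is not protected from $c'$ by $B$. This set decreases as $B$ grows.

Every $u$-tuple from $S$ has an entry outside $F(B)$, where $B$ consists of the other entries. Otherwise, adding the tuple to $\bar c$ as a row would give a $(j+1)$-grid on $X$. By averaging, for every nonempty $S'\subseteq S$ there is $B$ of size less than $u$ with $|S'\setminus F(B)|\geq|S'|/u$. Iterating inside $V$, we obtain $B_{\bar c}$ of size $O(1+\log|S|)$ with $F(B_{\bar c})=\emptyset$.

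Let $B^*\in\dcl(CH)$ be the union of the sets $B_{\bar c}$ over all arrays. Every cell defined from $B^*$ has dimension at most $pju\kappa/K_1<\kappa$ over $CH$. Hence
\[
X'=\{v\in X:B^*\text{ does not protect $v$ from $c$}\}\in\dcl(CHc)
\]
contains $x$. If some $\bar c$ were a $j$-grid on $X'$, then $c$ would lie in the corresponding set $F(B_{\bar c})$, which is empty.
\end{proof}

\begin{prop}\label{prop_overlay}
For all $0\leq j\leq d$, $m\geq0$ and $\epsilon>0$, the following holds for all small enough $\gamma>0$. Assume that $\rk_\rho(C,H)\leq j$ and $0<\Lambda\leq\gamma\rho$, with $\Lambda$ finite. Let $U$ be a $\gamma$-separated list of at most $m$ $\cF_j$-chains over $C$, each of length at most $\Lambda$ and mesh at most $\gamma\Lambda$. Then:
\begin{enumerate}
\item[(a)] $\dim(U/CH)\leq(j+\epsilon)\Lambda$;
\item[(b)] if $S\subseteq\cF_j$, $S\in\dcl(C)$, $\dim S\leq\Lambda$ and $w=\tp(x/S)$, then
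\[
\dim(Uw/CH)\leq\max\{\dim(U/CH),\ \dim S+(j-1)\Lambda\}+\epsilon\Lambda.
\]
\end{enumerate}
\end{prop}
\begin{proof}
We argue by induction on $j$, proving (b) first. Let $\epsilon'$ be small in terms of $\epsilon,d,K_0$.

(b) Put $\kappa=\epsilon'\Lambda$. If $j=0$, then by Lemma \ref{lem_ess} no member of $S$ is $\kappa$-essential over $CH$, so $\dim(w/CH)\leq K_0\kappa$ and we are done. Assume that $j\geq1$ and fix an integer $m'>4(d+1)/\epsilon'$. An \emph{extension} of $U$ is a $\gamma$-separated list $U'$ obtained by appending at most $m'$ $\cF_{j-1}$-chains over $C$, of length at most $(1+\epsilon')\Lambda$ and mesh at most $\gamma\Lambda$.

\smallskip
\emph{Claim.} If $U'$ is an extension and some $c\in S$ is $\kappa/2$-essential over $CHU'$, then $\dim(U'/CH)\leq\dim S+(j-1)\Lambda+O_d(\epsilon')\Lambda$.

\smallskip
Let $\gamma'\leq1$ be given by (a) for $j-1$, $m+m'$ and $\epsilon'$. Cut time into intervals of length $\ell=\gamma'\kappa/(4K_1)$. Let the $n$-th block consist of the steps of $U'$ ending in the $n$-th interval, and let $C_n$ be $C$ together with the earlier blocks. For small $\gamma$, we have $\dim(C_n/C)<\rho/2$, and the $n$-th block is a $\gamma'$-separated list of chains over $C_n$, of length at most $(1+\epsilon')\ell$ and mesh at most $\gamma'\ell$. Since $c$ is $\kappa/2$-essential over $C_nH$, \eqref{eq_stable} and Lemma \ref{lem_ess}(2) give $\rk_{\kappa/(2K_1)}(C_n,Hc)\leq j-1$. By (a), the block has dimension at most $(j-1+\epsilon')(1+\epsilon')\ell$ over $C_nHc$. Summing over the blocks gives
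\[
\dim(U'/CHc)\leq(j-1+\epsilon')(1+\epsilon')(1+2\epsilon')\Lambda.
\]
As $\dim(c/CH)\leq\dim S$, the claim follows.

\smallskip
Now start with $U'=U$. As long as some $c\in S$ is $\kappa$-essential over $CHU'$, we enlarge $U'$ as follows. Apply Lemma \ref{lem_chain} over $C$ to $\phi_j$, with $y=c$, $Y=S$, $\sigma=\dim S+2\eta$ and $\eta$ very small. Alternative (i) is impossible. We thus get a chain $W$ and some $g\in\cG$ containing $x$, not crossed by $c$, with $\dim(g/CW)\leq\eta<\kappa/2$. Since $c$ is $\kappa$-essential, $\dim(W/CHU')>\kappa/2$. Each step contributes at most $K_0\eta\leq\kappa/4$, so some initial segment $W'$ of $W$ satisfies
\[
\kappa/4\leq\dim(W'/CHU')\leq\kappa/2.
\]
Append $W'$ to $U'$. The new list is still $\gamma$-separated, and $c$ is $\kappa/2$-essential over it together with $CH$.

After $n$ rounds, with $1\leq n\leq m'$, the claim gives $n\kappa/4\leq\dim(U'/CH)\leq(d+1)\Lambda$. So the process stops after fewer than $m'$ rounds. Then $\dim(w/CHU')\leq K_0\kappa$ by Lemma \ref{lem_ess}(1), and either $U'=U$ or the bound of the claim holds for $U'$. This proves (b).

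(a) We use induction on $m$, the case $m=0$ being trivial. We may assume that the first chain is nonempty. Pad it with steps of length $\gamma\Lambda$ over the empty sample, until its length lies in $[\Lambda,(1+\gamma)\Lambda]$. Let its steps be $w_n$, of lengths $\lambda_n$. Let $U_n$ consist of the steps of the other chains which end during the time interval of $w_n$, and put $C_n=Cw_{<n}U_{<n}$. Then $U_n$ is a $\gamma$-separated list of at most $m-1$ chains over $C_n$, of length at most $(1+\gamma)\lambda_n$ and mesh at most $\gamma\lambda_n$. For small $\gamma$, \eqref{eq_stable} gives $\rk_{\rho/2}(C_n,H)\leq j$. By (a) and (b) for $m-1$ and $\epsilon'$,
\[
\dim(U_nw_n/C_nH)\leq(j+2\epsilon')(1+\gamma)\lambda_n.
\]
Summing over $n$ proves (a).
\end{proof}

From now on we only use the case $j=d$, $\rho=\infty$, $H=\emptyset$, in which the hypothesis on the rank is automatic.

\section{The main result}

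Let $R(x_1,\ldots,x_k)$ be a formula, where $x_i$ has dp-rank at most $d_i$ and $1\leq d_i<\omega$. We call $(a_1,\ldots,a_k)$ \emph{admissible} if
\[
a_i=1+(d_i-1)\theta_i,\quad\text{where }\theta_i\in[0,1]\text{ and }\theta_i+\theta_j\geq1\text{ for }i\neq j.
\]
The main example is $a_i=(d_i+1)/2$.

We allow $R$ to have parameters in $\dcl(C)$. The families and constants attached to $R$ will not depend on those parameters. Fix a tuple $x=(x_1,\ldots,x_k)$ satisfying $R$, and assume for now that $k\geq2$. The \emph{gain} of an element $W\in\dcl(Cx)$ is
\begin{equation}\label{eq_gain}
G(W)=\tau(x/C)-\tau(x/CW)=\sum_iI(x_i;W/C)-\dim(W/C).
\end{equation}
Suppose that $P=(P_1,\ldots,P_k)$ with $P_i\in\dcl(Cx_i)$. Put $s_i=I(x_i;P_{\neq i}/C)$ and $u_i=\tau(P_{\neq i}/C)$. Since $I(x_j;P_{\neq i}/C)\geq\dim(P_j/C)$ for $j\neq i$, we have
\begin{equation}\label{eq_su}
\tau(P/C)=I(P_i;P_{\neq i}/C)+u_i\leq s_i+u_i\leq G(P_{\neq i}).
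\end{equation}

Let $\cE$ be the family in $x_k$-space made of the cells for the fibers $R(x'_{<k},\cdot)$ and of the sets $\{v:D\times\{v\}\subseteq R\}$ with $D\in\cD^R$, where Lemma \ref{lem_chain} is applied to $R$ with object variable $x_k$. An \emph{$(s,\kappa)$-exit} over $C$ is an element $e$ such that
\[
\dim(e/C)\leq s+\kappa,\qquad\dim(e/Cx_k)\leq\kappa,
\]
and some $A\in\cE\cap\dcl(Ce)$ satisfies $x_k\in A$ and $\{x_{<k}\}\times A\subseteq R$. An exit provides the last side of a box. The next two lemmas treat the case where there is none.

\begin{lemma}\label{lem_first}
Let $\sigma,\kappa>0$ and assume that there is no $(d_k\sigma,\kappa)$-exit over $C$. For every $\eta>0$ there are chains $P_i$ for $x_i$ over $C$, in families depending only on $R$, of length at most $\sigma+\eta$ and mesh at most $\eta$, such that $\dim(P_i/C)\leq d_i\sigma+\eta$ and $\tau(P/C)\geq\sigma-\eta$.
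\end{lemma}
\begin{proof}
We apply Lemma \ref{lem_chain} with a very small $\eta'$ in place of $\eta$. The bounds on $\dim(P_i/C)$ then follow from Proposition \ref{prop_overlay}(a).

Say that a formula $\phi$ true of $z=(z_1,\ldots,z_k)$ is \emph{$s$-sparse} at $z$ if there are sets $Z_j\in\dcl(C)$ containing $z_j$ with $\dim(\phi\cap\prod Z_j)\leq\sum\dim(z_j/C)-s$. This implies that $\tau(z/C)\geq s$. Start with $z=x$ and $\phi=R$. For $i=k,\ldots,1$ in turn, we replace the coordinate $z_i=x_i$ and the formula $\phi$, in such a way that after each replacement $\phi$ is $(\sigma-O(\eta'))$-sparse at $z$.

Put $y=z_{\neq i}$ and $q=\sum_{j\neq i}\dim(z_j/C)$. Take a product $Y=\prod_{j\neq i}Z_j\in\dcl(C)$ containing $y$ with $\dim Y\leq q+\eta'$. If $i<k$, take the $Z_j$ inside the sets witnessing sparsity. Lemma \ref{lem_chain} gives a chain $P_i$ and a set $D_i\ni y$ with $\dim(D_i/CP_i)\leq\eta'$. We claim that
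\begin{equation}\label{eq_small}
\dim(D_i\cap Y)\leq q-\sigma+O(\eta').
\end{equation}
This is clear in case (i). If $i=k$, case (ii) does not occur, since $(P_k,D_k)$ would be a $(d_k\sigma,\kappa)$-exit. If $i<k$ and (ii) holds, then $D_i$ is contained in the fiber $\phi_{x_i}$, and \eqref{eq_small} follows from sparsity because
\[
\dim(x_i/C)+\dim(\phi_{x_i}\cap Y)\leq\dim\Big(\phi\cap\prod_jZ_j\Big).
\]
Now replace $z_i$ by the parameter of $D_i$, and $\phi$ by the formula ``$y\in D_i$''. To witness sparsity, take $Z_i\ni D_i$ of dimension at most $\dim(D_i/C)+\eta'$, all of whose members satisfy a bound of the form \eqref{eq_small}.

At the end, $\tau((D_1,\ldots,D_k)/C)\geq\sigma-O(\eta')$. Hence
\[
\tau(P/C)\geq\tau((P_1D_1,\ldots,P_kD_k)/C)-k\eta'\geq\sigma-O(\eta').\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_second}
For every $\kappa>0$ there is $\kappa_1>0$, depending only on $\kappa$ and $R$, with the following property. Let $t=\tau(x/C)$ and assume that there is no $(d_kt/2,\kappa)$-exit over $C$. Then for every $\epsilon>0$ there is $W\in\dcl(Cx)$ such that $G(W)\geq\kappa_1$ and
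\[
I(x_i;W/C)\leq\frac{d_i+1}2\,G(W)+\epsilon\quad\text{for all }i.
\]
\end{lemma}
\begin{proof}
We work over $C$ and omit it from the notation.

\smallskip
\emph{A thin relation.} Let $K$ be given by Fact \ref{fact_cells} for the fibers $R(x'_{<k},\cdot)$, and take a positive rational $\kappa_1\leq\kappa/(2K)$. Choose a product $Y=\prod_{j<k}Y_j\in\dcl(\emptyset)$ containing $x_{<k}$, with $\dim Y\leq\sum_{j<k}\dim(x_j)+\kappa_1$. Cover $x_k$-space definably by at most $N^\kappa$ cells, each crossed by the fibers of at most $N^{-2\kappa_1}|Y|$ elements of $Y$. Let $A(v)$ be the first cell containing $v$, and let $R^+(x')$ say that $R(x'_{<k},\cdot)$ crosses $A(x'_k)$. Then $R^+(x)$ holds, as otherwise $A(x_k)$ would be an exit. Furthermore,
\begin{equation}\label{eq_thin}
\text{if $R^+(x')$ holds and $x'_i\equiv x_i$ for all $i$, then }\tau(x')\geq\kappa_1,
\end{equation}
because $\dim(x'_{<k}/x'_k)\leq\dim Y-2\kappa_1$. In particular $t\geq\kappa_1$. For $i<k$, the fibers of $R^+$ in the variable $x_i$ belong to a fixed definable family.

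\smallskip
\emph{The first cut.} Let $\eta>0$ be small. Constants in $O(\eta)$ depend only on $k$ and the $d_i$. Let $\Gamma$ be the set of numbers $\kappa_1+n\eta\leq t+2\eta$ with $n\in\mathbb N$. Take $\gamma$ from Proposition \ref{prop_overlay}, for $|\Gamma|$ chains and error $\eta/(t+1)$, for each $x_i$ and all the families in use.

Since $\eta$ is small, Lemma \ref{lem_first} applies with $\sigma=\lambda/2$ and $\kappa/2$ for each $\lambda\in\Gamma$. Applying it with smaller and smaller meshes, we obtain for each $i$ a $\gamma$-separated list of $|\Gamma|$ chains of mesh at most $\gamma\eta$. Let $P_i^\lambda$ consist of all the steps in this list which end by time $\lambda/2+\eta$. It includes the whole chain built for $\lambda$. Using Proposition \ref{prop_overlay}(a), we get
\begin{equation}\label{eq_P}
\tau(P^\lambda)\geq\frac\lambda2-\eta,\qquad\dim(P_i^\lambda)\leq\frac{d_i\lambda}2+O(\eta),\qquad\dim(P_i^{\lambda+\eta}/P_i^\lambda)=O(\eta).
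\end{equation}

\smallskip
\emph{The second cut.} For $i<k$, put $G_i^\lambda=G(P^\lambda_{\neq i})$ and $\beta_i^\lambda=\max\{\lambda-G_i^\lambda,0\}$. By \eqref{eq_gain}, \eqref{eq_su} and \eqref{eq_P},
\[
\beta_i^\lambda\leq\lambda/2+\eta\quad\text{and}\quad\beta_i^{\lambda+\eta}=\beta_i^\lambda+O(\eta).
\]
Let $q_i^\lambda=\sum_{j\neq i}\dim(x_j/P^\lambda_{\neq i})$. Choose a product set $Y_i^\lambda\in\dcl(P^\lambda_{\neq i})$ containing $x_{\neq i}$, of dimension at most $q_i^\lambda+\eta$. Fact \ref{fact_vc}(2) gives a set $S_i^\lambda\in\dcl(P^\lambda_{\neq i})$ of fibers of $R^+$, with $\dim S_i^\lambda\leq\beta_i^\lambda+2\eta$, such that
\begin{equation}\label{eq_net}
\dim\{y\in Y_i^\lambda:R^+(v,y)\not\leftrightarrow R^+(v',y)\}\leq q_i^\lambda-\beta_i^\lambda
\end{equation}
whenever $v$ and $v'$ have the same type over $S_i^\lambda$. Put $Q_i^\lambda=\tp(x_i/S_i^\lambda)$.

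Call a tuple $x'$ \emph{$\lambda$-good} if $\tau(x')<\lambda$, $x'_k=x_k$, and $x'_i\equiv_{P^\lambda Q_i^\lambda}x_i$ for all $i<k$.

\smallskip
\emph{Claim.} $R^+$ has the same truth value on all $\lambda$-good tuples.

\smallskip
We drop the superscript $\lambda$. Let $x'$ be good and $i<k$. Let $v\equiv_{PQ_i}x_i$ be independent from $x'$ over $PQ_i$. It is enough to show that replacing $x'_i$ by $v$ preserves goodness and the truth value, since any two good tuples can be changed into a common one by such replacements.

Put $y=x'_{\neq i}$. The element $PQ_i$ is definable from $x'$ and also from $(v,y)$, so $\dim(vy)\geq\dim(x')$. Thus the new tuple is good. The right-hand side of \eqref{eq_gain}, for $W=P_{\neq i}$, is the same for $x'$ as for $x$. Hence $\tau(x'/P_{\neq i})=\tau(x')-G_i<\beta_i$. As $PQ_i\in\dcl(P_{\neq i}x'_i)$, independence gives
\[
\dim(y/P_{\neq i}x'_iv)=\dim(y/P_{\neq i}x'_i)=q_i-\tau(x'/P_{\neq i})>q_i-\beta_i.
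\]
So $y$, which lies in $Y_i^\lambda$, is not in the set of \eqref{eq_net} for the pair $x'_i,v$. This proves the claim.

\smallskip
\emph{Choice of scale.} If $\lambda,\lambda+\eta\in\Gamma$, put $V_i=(P^{\lambda+\eta},Q_i^\lambda,Q_i^{\lambda+\eta})$ for $i<k$. Choose successively $x_i^\lambda\equiv_{V_i}x_i$, independent from $xx^\lambda_{<i}$ over $V_i$, and set $x_k^\lambda=x_k$.

Suppose that $\tau(x^\lambda)<\lambda$ for all such $\lambda$. Then $x^\lambda$ is both $\lambda$-good and $(\lambda+\eta)$-good, so $R^+$ has the same value on all the $x^\lambda$. It is false on $x^{\kappa_1}$ by \eqref{eq_thin}. But the last such $\lambda$ exceeds $t$, and for it $x$ itself is $\lambda$-good, so $R^+$ is true on $x^\lambda$. This is a contradiction.

We can therefore fix $\lambda$ with $g:=\tau(x^\lambda)\geq\lambda$. Let $W=(V_1,\ldots,V_{k-1})$ and $h_i=I(x_i;W/V_i)$. Since $W\in\dcl(x^\lambda)$, we have $\dim(x^\lambda)=\dim(x_kW)+\sum_{i<k}\dim(x_i/V_i)$. Comparing with \eqref{eq_gain},
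\begin{equation}\label{eq_G}
G(W)=g+\sum_{i<k}h_i\geq\lambda\geq\kappa_1.
\end{equation}

\smallskip
\emph{The cost.} From now on $P,G_i,\beta_i$ carry the hidden superscript $\lambda+\eta$, and $Q_i$ stands for $(Q_i^\lambda,Q_i^{\lambda+\eta})$. Let $i<k$. By \eqref{eq_su} and \eqref{eq_P},
\[
\dim(P_i/P_{\neq i})=\dim(P_i)-\tau(P)+u_i\leq(d_i-1)\lambda/2+u_i+O(\eta).
\]
Apply Proposition \ref{prop_overlay}(b) over $P_{\neq i}$, to the list $P_i$ and the set $S_i^\lambda\cup S_i^{\lambda+\eta}$, with $\Lambda=\lambda/2+O(\eta)$. We obtain
\begin{align*}
I(x_i;V_i)=s_i+\dim(P_iQ_i/P_{\neq i})&\leq s_i+\max\{u_i,\beta_i\}+(d_i-1)\lambda/2+O(\eta)\\
&\leq\max\{G_i,\lambda\}+(d_i-1)\lambda/2+O(\eta).
\end{align*}
Now $\lambda\leq g$, and $G_i\leq g$ because $g-G_i=\tau(x^\lambda/P_{\neq i})\geq0$. Adding $h_i$ and using \eqref{eq_G} gives
\[
I(x_i;W)\leq G(W)+(d_i-1)\lambda/2+O(\eta).
\]
The same bound holds for $i=k$. Indeed, $I(x_j;W)\geq\dim(P_j)+\dim(Q_j/P)$ for $j<k$, and $\dim(W)\leq\dim(P)+\sum_{j<k}\dim(Q_j/P)$. So \eqref{eq_gain} gives $G(W)\geq I(x_k;W)-\dim(P_k)+\tau(P)$, and we use \eqref{eq_P}. Since $\lambda\leq G(W)$, the lemma follows.
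\end{proof}

\begin{prop}\label{prop_box}
For $k\geq1$ there are definable families $\cA_1,\ldots,\cA_k$, depending only on $R$, with the following property. Let $(a_i)$ be admissible, let $x$ satisfy $R$, and let $t=\tau(x/C)$ and $\epsilon>0$. Then there are elements $e_i$ and sets $A_i\in\cA_i\cap\dcl(Ce_i)$ such that $x\in\prod A_i\subseteq R$ and
\[
I(x_i;e_i/C)\leq a_it+\epsilon,\qquad\dim(e_1\ldots e_k/C)\leq\Big(\sum_ia_i-1\Big)t+\epsilon.
\]
\end{prop}
\begin{proof}
We use induction on $k$. For $k=1$, take $A_1=R$. Let $k\geq2$ and let $\kappa>0$ be small. Constants in $O(\kappa)$ depend only on $k$, $t$ and the $d_i$.

\smallskip
\emph{Case 1: there is an $(a_kt,\kappa)$-exit $e$.} Let $A_k$ be the corresponding set and put $e_k=e$. Apply the induction hypothesis over $Ce$ to the formula ``$\{x_{<k}\}\times A_k\subseteq R$'', and adjoin $e$ to each of the resulting $e_1,\ldots,e_{k-1}$. The required bounds hold up to $O(\kappa)$, because $a_i\geq1$ and
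\[
\tau(x_{<k}/Ce)+\sum_{i<k}I(x_i;e/C)=\sum_{i<k}\dim(x_i/C)-\dim(x_{<k}/Ce)\leq t+\kappa.
\]
The other cases reduce to this one, over a larger base and possibly after permuting the variables. So only finitely many formulas, all determined by $R$, are used for the sides.

\smallskip
\emph{Case 2: $a_i=(d_i+1)/2$ for all $i$.} Apply Lemma \ref{lem_second} with error $\kappa\kappa_1$ for as long as its hypothesis holds, each time adding the resulting element to the base. This stops after at most $t/\kappa_1$ rounds. We obtain $W\in\dcl(Cx)$ with $I(x_i;W/C)\leq a_iG(W)+O(\kappa)$ for all $i$. By \eqref{eq_gain}, $\dim(W/C)\leq(\sum a_i-1)G(W)+O(\kappa)$. Over $CW$ we are in Case 1, with $t-G(W)$ in place of $t$. Adjoin $W$ to each $e_i$.

\smallskip
\emph{Case 3: the general case.} Case 2 suffices if $t=0$ or if all $\theta_i\geq1/2$. Otherwise we may assume that $\theta:=\theta_1<1/2$, so that $\theta_j\geq1-\theta$ for $j\geq2$. Put $\sigma=(1-2\theta)t$. As $d_k\sigma\leq a_kt$, either we are in Case 1, or Lemma \ref{lem_first} gives chains $P_i$ with $\eta=\kappa$. Let $W=P_{\neq1}$. By \eqref{eq_su}, $I(x_1;W/C)\leq G(W)$ and
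\[
t':=\tau(x/CW)=t-G(W)\leq2\theta t+\kappa.
\]
For $j\geq2$, \eqref{eq_gain} gives $G(W)\geq s_1+u_1+I(x_j;W/C)-\dim(P_j/C)$. Therefore
\[
I(x_j;W/C)\leq G(W)+(d_j-1)\sigma+O(\kappa).
\]
It follows that $I(x_i;W/C)+(d_i+1)t'/2\leq a_it+O(\kappa)$ for every $i$. Apply Case 2 over $CW$ and adjoin $W$ to each $e_i$. This gives the first bound. By \eqref{eq_gain}, the total dimension is at most
\[
\sum_i\big(I(x_i;W/C)+(d_i+1)t'/2\big)-t+O(\kappa),
\]
which gives the second.
\end{proof}

We now leave the ultraproduct and state the main theorem.

\begin{thm}\label{th_main}
Let $T$ be distal and let $R(x_1,\ldots,x_k;y)$ be a formula, where $x_i$ has dp-rank at most $d_i$ and $1\leq d_i<\omega$. Let $(a_i)$ be admissible, for instance $a_i=(d_i+1)/2$. For every $\epsilon>0$ there is $c>0$ such that the following holds for every model $M$, parameter $b$, generically stable product measure $\omega$ over $M$ and $\alpha\in(0,1]$.

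There is a family of at most $c^{-1}\alpha^{1-\sum a_i-\epsilon}$ definable boxes $A_1\times\cdots\times A_k\subseteq R_b$, each satisfying
\[
\omega|_{x_i}(A_i)\geq c\,\alpha^{a_i+\epsilon}\quad\text{for all }i,
\]
which cover $R_b$ up to a set of measure less than $\alpha$. In particular, if $\omega(R_b)\geq\alpha$, then $R_b$ contains such a box. The sides are instances of formulas depending only on $R$.
\end{thm}
\begin{proof}
We take the sides from the families $\cA_i$ of Proposition \ref{prop_box}, and assume that $\epsilon<1$. It is enough to prove the statement with $c=1$ for all small enough $\alpha$. Suppose that it fails for $(M_n,b_n,\omega_n,\alpha_n)$, where $\alpha_n\to0$. Put $a=\sum a_i$, $\xi_n=\alpha_n^{a+2}$ and $N_n=\lceil1/\alpha_n\rceil$.

Consider the members of $\cA_i$, together with the sets obtained by removing at most $1/\xi_n$ members of $\cA_i$ from a fiber of $R$ in the variable $x_i$. This family has VC-dimension polynomial in $N_n$. By Fact \ref{fact_vc}(3), the measure $\omega_n|_{x_i}$ is approximated on it within $\xi_n$ by a multiset $X_{i,n}$ of size $N_n^{O(1)}$. The marginals are smooth, so $\omega_n$ is their unique product measure and Fubini's theorem applies (see \cite[Chapter 7]{NIPBook}). Replace the marginals one at a time. We find that, for any union $B$ of at most $1/\xi_n$ boxes, $\omega_n(R_{b_n}\setminus B)$ is within $k\xi_n$ of the density of $R_{b_n}\setminus B$ in $\prod X_{i,n}$.

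Form the ultraproduct $V$, with constants for $b$ and the $X_i$, and put $X=\prod X_i$. Call a box \emph{large} if it is contained in $R_b$ and $|A_i\cap X_i|\geq N^{-a_i-\epsilon/2}|X_i|$ for all $i$. Let $\epsilon_1>0$ be small, and let $x\in R_b\cap X$ have $\dim(x)\geq\dim X-1-\epsilon_1$. Then
\[
\tau(x)+\sum_i\big(\dim X_i-\dim(x_i)\big)\leq1+\epsilon_1.
\]
Apply Proposition \ref{prop_box} with error $\epsilon_1$. We get a box around $x$ with
\[
\dim(A_i\cap X_i)\geq\dim(x_i/e_i)\geq\dim X_i-a_i(1+\epsilon_1)-\epsilon_1.
\]
This box is large, and its parameter has dimension less than $a-1+\epsilon/2$.

Thus every point of $R_b\cap X$ lies either in a set of $\dcl(\emptyset)$ of dimension less than $\dim X-1-\epsilon_1$, or in a member of some set $Z\in\dcl(\emptyset)$ of large boxes with $\dim Z<a-1+\epsilon/2$. By saturation, one set of each kind suffices. So for almost all $n$, at most $N_n^{a-1+\epsilon/2}$ large boxes cover $R_{b_n}$ up to density $N_n^{-1-\epsilon_1}$ in $\prod X_{i,n}$. For large $n$, their sides have measure at least $N_n^{-a_i-\epsilon/2}-\xi_n\geq\alpha_n^{a_i+\epsilon}$, and the uncovered part has measure at most $N_n^{-1-\epsilon_1}+k\xi_n<\alpha_n$. This contradicts the choice of the sequence.
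\end{proof}

Taking counting measures, we obtain a Zarankiewicz bound.

\begin{cor}
Assume that all $d_i\leq d$ and let $X_1,\ldots,X_k$ be sets of size $n$. If $R_b\cap\prod X_i$ contains no box with all sides of size $u$, where $u\leq n$, then it has $O_{R,\epsilon}\big(n^k(u/n)^{2/(d+1)-\epsilon}\big)$ elements.
\end{cor}

For fixed $u$, the exponent is $k-2/(d+1)+\epsilon$. When $k\geq3$ and $d\geq2$, it is smaller than the exponent $k-k/((k-1)d+1)$ of \cite{Do,TY}, which Tong \cite{Tong} extended to distal theories with a regularity exponent in place of $d$.

\section{Optimality}

Thin neighbourhoods of a curved hypersurface, as in Knapp's example from harmonic analysis, show that the exponents cannot be lowered.

\begin{prop}\label{prop_sharp}
Let $k\geq2$ and $d\geq1$. In the real field there are a formula $R(x_1,\ldots,x_k;y)$ with $|x_i|=d$, smooth measures $\mu_i$ and $c>0$ such that, for $0<b\leq1$, the set $R_b$ has product measure at least $cb$, and every nonempty definable box in $R_b$ satisfies
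\[
\mu_i(A_i)=O(b),\qquad\mu_i(A_i)\mu_j(A_j)=O(b^{d+1})\quad(i\neq j).
\]
\end{prop}
\begin{proof}
Write $x_i=(v_i,r_i)\in\mathbb R^{d-1}\times\mathbb R$. Let $\mu_i$ be normalized Lebesgue measure on $[0,1]^{d-1}\times[-k^2d,k^2d]$, which is smooth (see \cite[Section 2]{CS}). Let $R_b$ be defined by
\[
\Big|\sum_ir_i+\sum_{i<j}v_i\cdot v_j\Big|\leq b.
\]
If $r_2,\ldots,r_k\in[0,1]$, then $r_1$ can range over an interval of length $2b$. This gives the lower bound on the measure.

Let $\prod A_i\subseteq R_b$ be nonempty, and let $U_i\subseteq[0,1]^{d-1}$ be the projection of the part of $A_i$ in the support of $\mu_i$. The fibers of this projection have diameter at most $2b$, so $\mu_i(A_i)=O(b\vol U_i)$. This settles the first bound and the case $d=1$.

Fixing the other coordinates and taking a second difference, we get $|(v-v')\cdot(w-w')|\leq4b$ for all $v,v'\in U_i$ and $w,w'\in U_j$. Let $\Delta_i$ be the supremum of $|\det(v^1-v^0,\ldots,v^{d-1}-v^0)|$ over points $v^0,\ldots,v^{d-1}$ of $U_i$. Cramer's rule, applied to a largest simplex in the closure of $U_i$, gives $\vol U_i\leq2^{d-1}\Delta_i$. A product of two such determinants is the determinant of a matrix of inner products, so $\Delta_i\Delta_j\leq(d-1)!\,(4b)^{d-1}$. The second bound follows.
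\end{proof}

Suppose that all the $d_i$ are equal to $d$. By the proposition, exponents $(a_i)$ for which even the existence of one box in Theorem \ref{th_main} always holds must satisfy $a_i\geq1$ and $a_i+a_j\geq d+1$ for $i\neq j$. Any such tuple dominates an admissible one, so the range of exponents in the theorem is exact. Moreover, each box in the example has measure $O(b^{k(d+1)/2})$. Covering $R_b$ up to measure $\alpha=cb/2$ therefore takes at least a constant times $\alpha^{1-k(d+1)/2}$ boxes.

We have not removed the $\epsilon$ from the exponents, and we do not claim optimality when the dp-ranks differ.

\begin{question}
Does Theorem \ref{th_main} hold with $\epsilon=0$? What is the exact range of exponents when the $d_i$ are not all equal?
\end{question}

\end{document}
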